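\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\swapnumbers

\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\tp}{\tilde{\mathfrak p}}
\newcommand{\G}{\mathcal G}
\newcommand{\tcg}{\tilde{\mathcal G}}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\I}{\mathbb I}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem*{thm*}{Theorem}
\newtheorem*{prop*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{cor*}{Corollary}

\begin{document}

\title{An elementary approach to the Cartan geometry of chains}
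\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Lagrangean contact structure or a partially integrable almost CR structure has a canonical Cartan connection. \v Cap and \v Z\'adn\'\i k extended it to a Cartan connection for the path geometry of chains, and proved that the result is regular and normal exactly when the initial structure is torsion free. Their proof rests on Kostant's version of the Bott--Borel--Weil theorem and on a result from the theory of BGG sequences.

We give a short proof which needs only the Jacobi identity and the Bianchi identity. It involves no harmonic curvature and no distinction of cases, and it applies to all parabolic contact structures at once.
\end{abstract}

\maketitle

\section{Introduction}\label{1}
On a manifold $M$ with a parabolic contact structure, every direction transverse to the contact distribution is tangent to a distinguished curve, called a \textit{chain}. For CR structures, these are the curves of Chern and Moser \cite{CM}. The chains define a path geometry on the space $\mathcal P_0TM$ of transverse directions. Hence there are two canonical Cartan geometries, one over $M$ and one over $\mathcal P_0TM$.

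In \cite{CZ}, \v Cap and \v Z\'adn\'\i k compared these geometries for Lagrangean contact structures and for partially integrable almost CR structures. They wrote down a pair $(i,\al)$ of maps which extends the first Cartan geometry to one of the second type. Their main result says that the extension is regular and normal if and only if the initial geometry is torsion free. This is Theorem 3.8 of \cite{CZ}, and Theorem 5.2 for the CR case (we use the numbering of the arXiv version). \v Z\'adn\'\i k followed the same scheme for Lie contact structures in \cite{Z}, and a related result for contact projective structures is in \cite{CZ2}. Chains in dimension three are studied via structure equations in \cite{KM}.

The proof in \cite{CZ} works with harmonic curvature. It uses Kostant's theorem \cite{Kostant} to list the harmonic components for both geometries, with separate lists in the lowest dimension. It then needs the result of Tanaka \cite{Tan} that the lowest homogeneous component of the curvature is harmonic. For sufficiency, it also needs Corollary 3.2 of \cite{C-tw}, which uses BGG sequences to control the full curvature by its harmonic part.

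The purpose of this article is to prove the theorem without any of these tools. There are three steps. First, we describe $(i,\al)$ in terms of the adjoint action on a quotient of the Lie algebra. The Jacobi identity then shows that the failure of $\al$ to be a homomorphism is a totally symmetric tensor, which does not affect normality. Second, we compute the codifferential of the induced curvature. One of its blocks \textit{is} the torsion of the initial geometry, so necessity is immediate. If the torsion vanishes, all that remains is a Ricci type contraction. Third, two traces of the Bianchi identity show that this contraction vanishes for torsion free normal geometries. The argument is the same for all contact gradings and in all dimensions, see Theorem \ref{3.4}. In Section \ref{4} we check that our pair is the one of \cite{CZ} for the two structures studied there.

Several ingredients have predecessors. The extension procedure and its curvature formula are from \cite{CZ}, and we reprove them in \ref{2.3}. For the two structures in question, the symmetric tensor was found there by a matrix computation, and the vanishing of the contraction was deduced there from \cite{C-tw}. The bracket identities behind the symmetry are familiar from special symplectic geometry, see \cite{CaS}. The torsion is detected by the classical argument showing that normal projective connections are torsion free. Trace conditions on the curvature of a CR structure go back to \cite{CM}. Contracted Bianchi identities are used for contact projective structures in \cite{Fox}, and for the Rho tensors of torsion free parabolic contact geometries in \cite{Aldape}.

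\section{Contact gradings, curvature, and extensions}\label{2}
This section fixes the notation and collects the elementary formulae we need. For background on parabolic geometries we refer to \cite{book}.

\subsection{Contact gradings}\label{2.1}
Let $\g=\g_{-2}\oplus\dots\oplus\g_2$ be a real simple Lie algebra with a contact grading. Thus $\g_{-2}$ is spanned by one element $f$, and the equation
$$
[X,Y]=\la(X,Y)f
$$
defines a symplectic form $\la$ on $\g_{-1}$. We put $\dim(\g_{-1})=2n$, $\g_-=\g_{-2}\oplus\g_{-1}$, $\p_+=\g_1\oplus\g_2$, and $\p=\g_0\oplus\p_+$.

Let $h\in\g_0$ be the grading element, which acts on $\g_k$ as multiplication by $k$. There is an element $e\in\g_2$ with $[e,f]=h$, see \cite[4.2]{Yam}; for the examples in Section \ref{4} this is evident. Let $\langle\ ,\ \rangle$ be the multiple of the Killing form for which $\langle e,f\rangle=1$. Then $\langle h,h\rangle=2$, and the form identifies $\p_+=\p^\perp$ with $(\g/\p)^*$. For $Y\in\g_{-1}$ we write $Y^+:=[e,Y]$. The Jacobi identity and invariance of the form give
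\begin{equation}\label{plus}
[f,Y^+]=Y,\qquad \langle h,[Y^+,X]\rangle=\langle Y^+,X\rangle=\la(Y,X)
\end{equation}
for $X,Y\in\g_{-1}$. In particular, $Y\mapsto Y^+$ is an isomorphism $\g_{-1}\to\g_1$.

Write $\g_0=\R h\oplus\mathfrak k$ with $\mathfrak k$ orthogonal to $h$. For $A\in\mathfrak k$ we have $\langle e,[A,f]\rangle=-\langle h,A\rangle=0$. So $A$ annihilates $f$, and hence acts on $\g_{-1}$ by an element of $\mathfrak{sp}(\la)$, which is trace free. Since $\p_+$ acts nilpotently on $\g/\p$ and $h$ acts with trace $-2n-2$, we get
\begin{equation}\label{trace}
\tr_{\g/\p}(\ad(A))=-(n+1)\langle h,A\rangle\qquad\text{for all }A\in\p.
\end{equation}

We fix a basis $X_1,\dots,X_{2n}$ of $\g_{-1}$, put $X_0:=f$, and denote by $Z_0=e$, $Z_1,\dots,Z_{2n}$ the dual basis of $\p_+$. The indices $j,k$ run from $0$ to $2n$, and $a,b$ run from $1$ to $2n$.

Let $G$ be a Lie group with Lie algebra $\g$, let $P\subset G$ be a parabolic subgroup with Lie algebra $\p$, and let $G_0\subset P$ be the subgroup preserving the grading. Then $P=G_0\exp(\g_1)\exp(\g_2)$. By \eqref{plus}, $\Ad(\exp Y^+)f\equiv f-Y$ modulo $\p$. So $P$ acts transitively on the lines in $\g/\p$ which are transverse to $\g_{-1}$, and the line through $f$ has stabilizer
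$$
Q:=G_0\exp(\g_2),\qquad\text{with Lie algebra }\q=\g_0\oplus\g_2.
$$

\subsection{Curvature and normality}\label{2.2}
Let $(\G\to M,\om)$ be a Cartan geometry of type $(G,P)$, with curvature $K=d\om+\frac12[\om,\om]$. When inserting an element $\xi\in\g$ into a differential form on $\G$, we mean the vector field $\om^{-1}(\xi)$. The curvature function is $\ka(\xi,\eta):=K(\xi,\eta)$. It is $P$--equivariant and vanishes if one argument lies in $\p$. Differentiating the definition of $K$ gives the Bianchi identity
\begin{equation}\label{Bianchi}
dK(\xi,\eta,\zeta)=[\ka(\xi,\eta),\zeta]+[\ka(\eta,\zeta),\xi]+[\ka(\zeta,\xi),\eta].
\end{equation}

The geometry is \textit{torsion free} if all $\ka(\xi,\eta)$ lie in $\p$. It is \textit{regular} if $\ka(\g_r,\g_s)\subset\bigoplus_{t>r+s}\g_t$ for all $r,s<0$. For a grading of depth two, this is a condition only for $r=s=-1$. The geometry is \textit{normal} if $\partial^*\ka=0$, where
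$$
\partial^*(Z\wedge Z'\otimes A)=Z\otimes[Z',A]-Z'\otimes[Z,A]-[Z,Z']\otimes A
$$
on $\Lambda^2\p_+\otimes\g$. Inserting $\ka=\frac12\sum Z_j\wedge Z_k\otimes\ka(X_j,X_k)$, we obtain
\begin{equation}\label{codiff}
(\partial^*\ka)(\xi)=\sum_j[Z_j,\ka(\xi,X_j)]-\tfrac12\sum_{j,k}\langle[Z_j,Z_k],\xi\rangle\,\ka(X_j,X_k).
\end{equation}
The same definitions and the same formula apply to any parabolic geometry, with any dual bases of $\g/\p$ and $\p_+$. Rescaling the invariant form only rescales $\partial^*$. All three conditions are $P$--invariant, so it is enough to check them at one point of each fiber. We give a name to the first sum in \eqref{codiff}:
$$
\rho(\xi):=\sum_j[Z_j,\ka(\xi,X_j)].
$$

The subspace $\g_{-1}\subset\g/\p$ induces a subbundle $H\subset TM$, which is a contact distribution in the regular case. By \ref{2.1}, $\G/Q$ is the space $\mathcal P_0TM$ of lines transverse to $H$, and $(\G\to\mathcal P_0TM,\om)$ is a Cartan geometry of type $(G,Q)$. The chains are the projections to $M$ of the flow lines of $\om^{-1}(f)$. Their path geometry consists of two subbundles of $T\mathcal P_0TM=\G\times_Q\g/\q$. These are the line bundle $E$ induced by $\g_{-2}$ and the vertical bundle $V$ induced by $\g_1$.

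\subsection{Extending Cartan connections}\label{2.3}
Let $\tilde P$ be a closed subgroup of a Lie group $\tilde G$. Suppose that a homomorphism $i:Q\to\tilde P$ and a linear map $\al:\g\to\tg$ have the following properties:
\begin{itemize}
\item[(a)] $\al\circ\Ad(g)=\Ad(i(g))\circ\al$ for $g\in Q$.
\item[(b)] $\al|_\q$ is the derivative of $i$.
\item[(c)] $\al$ induces an isomorphism $\g/\q\to\tg/\tp$.
\end{itemize}
Put $\Psi(\xi,\eta):=[\al(\xi),\al(\eta)]-\al([\xi,\eta])$. Let $\tcg:=\G\times_Q\tilde P$, and let $\iota:\G\to\tcg$ be the natural map.

\begin{lemma*}
There is a unique Cartan connection $\tilde\om$ on $\tcg\to\G/Q$ with $\iota^*\tilde\om=\al\circ\om$. Along $\iota(\G)$, its curvature function is given by
\begin{equation}\label{curv}
\tilde\ka(\al(\xi),\al(\eta))=\al(\ka(\xi,\eta))+\Psi(\xi,\eta).
\end{equation}
\end{lemma*}
\begin{proof}
The pullback of such a connection to $\G\times\tilde P$ must equal $\Ad(\tilde g^{-1})\circ\al\circ\om+\tilde g^{-1}d\tilde g$ at $(u,\tilde g)$. By (a), this form is invariant under the action $(u,\tilde g)\cdot g=(u\cdot g,i(g)^{-1}\tilde g)$ of $Q$, and by (b) it vanishes on the orbits. So it descends to $\tcg$. The result is $\tilde P$--equivariant and reproduces the generators of fundamental vector fields. By (c), it is an isomorphism on each tangent space. Finally, the pullback of its curvature along $\iota$ is $\al\circ d\om+\frac12[\al\circ\om,\al\circ\om]$, which gives \eqref{curv}.
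\end{proof}

\section{The induced Cartan connection}\label{3}
We now construct the pair $(i,\al)$ for an arbitrary contact grading, and determine when the induced connection is regular and normal.

\subsection{The pair $(i,\al)$}\label{3.1}
The subspace $\mathfrak k\oplus\p_+\subset\g$ is $P$--invariant, so $P$ acts on
$$
\V:=\g/(\mathfrak k\oplus\p_+)\cong\R h\oplus\R f\oplus\g_{-1}.
$$
Put $\tilde G:=PGL(\V)$, and let $\tilde P$ be the stabilizer of the flag $\R h\subset\R h\oplus\R f$. The blocks of sizes $1$, $1$, and $2n$ define a grading of depth two on $\tg=\mathfrak{sl}(\V)$. This is the type $(\tilde G,\tilde P)$ which describes path geometries in dimension $2n+1$.

The group $G_0$ preserves the three summands of $\V$, while $\exp(te)$ fixes $h$ and $\g_{-1}$ and sends $f$ to $f+th$. Hence the adjoint action on $\V$ defines a homomorphism $i:Q\to\tilde P$. We define $\al$ by
\begin{align*}
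&\al(A)=\ad(A)+\tfrac12\langle h,A\rangle\id &&\text{for }A\in\p,\\
&\al(\xi)h=\xi,\quad \al(\xi)\eta=\tfrac12[\xi,\eta] &&\text{for }\xi,\eta\in\g_-.
\end{align*}
For $X,Y\in\g_{-1}$, $A\in\mathfrak k$, and $z,s,d\in\R$, the identities \eqref{plus} turn this into
\begin{equation}\label{alpha}
\al(zf+X+sh+A+Y^++de)=
\begin{pmatrix}
s&d&\frac12\la(Y,\cdot)\\
z&-s&\frac12\la(X,\cdot)\\
X&-Y&\ad(A)
\end{pmatrix}.
\end{equation}
In particular, $\al$ has values in $\mathfrak{sl}(\V)$.

\begin{lemma*}
The pair $(i,\al)$ satisfies (a)--(c). The map $\Psi$ vanishes on $\g_r\times\g_s$ unless $\{r,s\}=\{1,-1\}$. For $X,Y\in\g_{-1}$, the endomorphism $S(Y,X):=\Psi(Y^+,X)$ annihilates $h$ and $f$ and preserves $\g_{-1}$, and $S(Y,X)W$ is totally symmetric in $Y,X,W\in\g_{-1}$.
\end{lemma*}
\begin{proof}
Property (b) holds since $\al(A)$ is the trace free part of $\ad(A)$ for $A\in\p$, and (c) is visible in \eqref{alpha}. The definition of $\al$ is $G_0$--invariant, so (a) holds for $g\in G_0$, and differentiating gives $\Psi(\g_0,\g)=0$.

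The restriction $\al|_\p$ is a homomorphism, because $h$ is orthogonal to $[\p,\p]$. So is $\al|_{\g_-}$: for $\xi,\eta\in\g_-$, both $[\al(\xi),\al(\eta)]$ and $\al([\xi,\eta])$ send $h$ to $[\xi,\eta]$ and annihilate $\g_-$. Four commutators remain. By \eqref{alpha}, they act on $h$, $f$, and $W\in\g_{-1}$ as follows:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&h&f&W\\ \hline
{}[\al(e),\al(f)]&h&-f&0\\
{}[\al(e),\al(X)]&0&-X&\frac12\la(X,W)h\\
{}[\al(f),\al(Y^+)]&Y&0&\frac12\la(Y,W)f\\
{}[\al(Y^+),\al(X)]&\frac12\la(Y,X)h&-\frac12\la(Y,X)f&-\frac12\la(Y,W)X-\frac12\la(X,W)Y
\end{array}
$$
The first three rows are $\al(h)$, $\al(X^+)$, and $\al(Y)$, which proves the claim on the vanishing of $\Psi$. In particular, $\al\circ\ad(e)=\ad(\al(e))\circ\al$. Exponentiating gives (a) for $\exp(\g_2)$, and hence for $Q$.

By \eqref{plus}, the $h$--component of $[Y^+,X]$ is $\frac12\la(Y,X)h$. So the last row agrees with $\al([Y^+,X])$ on $h$ and $f$, and
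$$
-S(Y,X)W=[[Y^+,X],W]+\tfrac12\big(\la(Y,X)W+\la(Y,W)X+\la(X,W)Y\big).
$$
The Jacobi identity gives
\begin{align*}
[[Y^+,X],W]-[[Y^+,W],X]&=[Y^+,[X,W]]=-\la(X,W)Y,\\
[[Y^+,X],W]-[[X^+,Y],W]&=[[e,[Y,X]],W]=-\la(Y,X)W.
\end{align*}
The first line shows that $S(Y,X)W$ is symmetric in $X$ and $W$, and the second that it is symmetric in $Y$ and $X$.
\end{proof}

\subsection{The codifferential of the induced curvature}\label{3.2}
From now on, $(\tcg\to\mathcal P_0TM,\tilde\om)$ denotes the extension by the pair from \ref{3.1}. The next result makes no assumption on $\om$.

\begin{prop*}
For any Cartan geometry $(\G\to M,\om)$ of type $(G,P)$, the connection $\tilde\om$ is regular. It is normal if and only if $\om$ is torsion free and $\rho=0$.
\end{prop*}
\begin{proof}
We work along $\iota(\G)$ and write $F(\xi,\eta)$ for the right hand side of \eqref{curv}. By \eqref{alpha}, $\al$ maps $\g_{-2}\oplus\g_1$ onto $\tg_{-1}$ modulo $\tp$. Both $\ka$ and $\Psi$ vanish on $\Lambda^2(\g_{-2}\oplus\g_1)$, so $\tilde\ka$ vanishes on $\Lambda^2\tg_{-1}$. Therefore $\tilde\om$ is regular. Moreover, $\tg_2$ is central in $\tp_+$, so the second sum in \eqref{codiff} for $\tilde\ka$ involves only its values on $\Lambda^2\tg_{-1}$. Hence that sum vanishes.

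For $v\in\V$ and $Z\in\p_+$, let $v\otimes Z$ be the endomorphism $w\mapsto\langle Z,w\rangle v$ of $\V$. The elements $\al(X_j)$ and $\al(X_a^+)$ form a basis of $\tg/\tp$. By \eqref{alpha}, the dual basis of $\tp_+$ with respect to the trace form consists of the elements $h\otimes Z_j$ and $-f\otimes Z_a$. Thus
$$
(\partial^*\tilde\ka)(\al(\xi))=\sum_j[h\otimes Z_j,F(\xi,X_j)]-\sum_a[f\otimes Z_a,F(\xi,X_a^+)].
$$

By Lemma \ref{3.1}, the contribution of $\Psi$ is a combination of sums $\sum_a[v\otimes Z_a,S(Y,X_a)]$ with $v\in\{h,f\}$ and $Y\in\g_{-1}$. Such a sum annihilates $h$ and $f$. By the symmetry of $S$, it maps $W\in\g_{-1}$ to
$$
\sum_a\langle Z_a,S(Y,W)X_a\rangle v=\tr(S(Y,W))\,v,
$$
which is zero since $S(Y,W)\in\mathfrak{sl}(\V)$. Further, $\ka(\xi,X_a^+)=0$ since $X_a^+\in\p$. We are left with
\begin{equation}\label{main}
(\partial^*\tilde\ka)(\al(\xi))=\sum_j[h\otimes Z_j,\al(\ka(\xi,X_j))].
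\end{equation}

Apply this endomorphism to $X_k\in\V$. Modulo $\R h$, the result is $-\al(\ka(\xi,X_k))h$, that is, minus the $\g_-$--component of $\ka(\xi,X_k)$. So if $\tilde\om$ is normal, then $\om$ is torsion free.

It remains to evaluate \eqref{main} for torsion free $\om$. For $A\in\p$, the map $\ad(A)$ annihilates $h\in\V$ and differs from $\al(A)$ by a multiple of the identity. Hence for $Z\in\p_+$ and $w\in\V$,
$$
[h\otimes Z,\al(A)]w=\langle Z,[A,w]\rangle h=\langle[Z,A],w\rangle h.
$$
So \eqref{main} equals $h\otimes\rho(\xi)$, with $\rho(\xi)\in\p_+$, and the result follows.
\end{proof}

\subsection{Two traces of the Bianchi identity}\label{3.3}
Normality of $\om$ says that the two sums in \eqref{codiff} cancel. We have to show that, in the absence of torsion, each of them is zero.

\begin{lemma*}
If $(\G\to M,\om)$ is torsion free and normal, then $\rho=0$.
\end{lemma*}
\begin{proof}
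Put $Y_a:=[Z_a,f]\in\g_{-1}$. By \eqref{plus}, $Z_a=-Y_a^+$ and $\la(X_b,Y_a)=\delta_{ab}$. Hence the tensor $\sum_aX_a\otimes Y_a$ is skew symmetric, and
\begin{equation}\label{dual}
\sum_a\la(X,Y_a)X_a=X=\sum_a\la(X_a,X)Y_a\qquad\text{for }X\in\g_{-1}.
\end{equation}
Consider the function $T:=\frac12\sum_a\ka(X_a,Y_a)$ and the real valued forms
$$
\theta:=\langle e,\om\rangle,\qquad \tau:=\langle T,\om\rangle,\qquad \sigma:=\langle h,K\rangle
$$
on $\G$. Since $[Z_a,Z_b]=\langle Z_a,Y_b\rangle e$ and $[Z_0,Z_j]=0$, formula \eqref{codiff} shows that normality reads as
\begin{equation}\label{normal}
\rho(\xi)=-\theta(\xi)T.
\end{equation}
In particular, $T=-\rho(f)\in[\p_+,\p]\subset\p_+$. So $\tau$ vanishes on $\p$, and it suffices to prove that $\tau$ vanishes on $\g_-$.

\smallskip
\textit{The first trace.} Since $K$ has values in $\p$, so does $dK$, whence $\sum_j\langle Z_j,dK(\xi,X_j,\eta)\rangle=0$ for all $\xi,\eta\in\g$. By \eqref{Bianchi} and \eqref{trace}, this says
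$$
\langle\rho(\xi),\eta\rangle-\langle\rho(\eta),\xi\rangle+(n+1)\sigma(\xi,\eta)=0.
$$
Inserting \eqref{normal}, we get
\begin{equation}\label{first}
(n+1)\sigma=\theta\wedge\tau.
\end{equation}

\smallskip
\textit{The second trace.} Pairing \eqref{Bianchi} with $h$ shows that $d\sigma(\xi,\eta,\zeta)$ is the cyclic sum of $\langle\ka(\xi,\eta),[\zeta,h]\rangle$. For $\xi\in\g_{-r}$ with $r=1,2$, skew symmetry of $\sum_a X_a\otimes Y_a$ therefore gives
$$
\tfrac12\sum_ad\sigma(\xi,X_a,Y_a)=r\tau(\xi)+\sum_a\langle\ka(\xi,X_a),Y_a\rangle.
$$
To compute the last sum, we pair \eqref{normal} with $f$:
$$
\theta(\xi)\tau(f)=\sum_j\langle\ka(\xi,X_j),[Z_j,f]\rangle=\sigma(\xi,f)+\sum_a\langle\ka(\xi,X_a),Y_a\rangle.
$$
Together, these two equations give
\begin{equation}\label{second}
\tfrac12\sum_ad\sigma(\xi,X_a,Y_a)=r\tau(\xi)+\theta(\xi)\tau(f)+\sigma(f,\xi).
\end{equation}

\smallskip
\textit{Comparison.} First take $\xi=X\in\g_{-1}$. By \eqref{first}, the right hand side of \eqref{second} is $\frac{n+2}{n+1}\tau(X)$. On arguments from $\g_{-1}$ we have $\theta=0$ and, by torsion freeness, $d\theta=-\la$. On such arguments, the exterior derivative of \eqref{first} thus reads as $(n+1)d\sigma=-\la\wedge\tau$. By \eqref{dual},
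$$
\sum_a(\la\wedge\tau)(X,X_a,Y_a)=(2n-2)\tau(X),
$$
so the left hand side of \eqref{second} is $-\frac{n-1}{n+1}\tau(X)$. Consequently, $(2n+1)\tau(X)=0$.

Hence $\tau$ is a multiple of $\theta$ at each point of $\G$, and \eqref{first} shows that $\sigma$ vanishes identically. Now \eqref{second} for $\xi=f$ becomes $0=3\tau(f)$. So $T=0$, and $\rho=0$ by \eqref{normal}.
\end{proof}

\subsection{The main theorem}\label{3.4}
The last two subsections combine to the following result.

\begin{thm*}
Let $\g$ be a real simple Lie algebra with a contact grading, and let $(\G\to M,\om)$ be a regular normal parabolic geometry of type $(G,P)$. Its extension $(\tcg\to\mathcal P_0TM,\tilde\om)$ by the pair $(i,\al)$ from \ref{3.1} is regular and normal if and only if $\om$ is torsion free.
\end{thm*}
\begin{proof}
If $\tilde\om$ is normal, then $\om$ is torsion free by Proposition \ref{3.2}. If $\om$ is torsion free, then $\rho=0$ by Lemma \ref{3.3}, so $\tilde\om$ is regular and normal by Proposition \ref{3.2}.
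\end{proof}

By \eqref{alpha}, $\al$ maps $\g_{-2}$ and $\g_1$, modulo $\tp$, onto the two blocks of $\tg_{-1}$. So the structure underlying $\tilde\om$ always is the pair $(E,V)$ from \ref{2.2}. A path geometry determines its regular normal Cartan geometry up to isomorphism, see \cite{Tan,C-S}. Thus the theorem says that the extension is the canonical Cartan geometry of the chains precisely in the torsion free case.

\section{Lagrangean contact and almost CR structures}\label{4}
To recover the statements of \cite{CZ}, we only have to write \eqref{alpha} in coordinates. In both cases, $\g$ consists of matrices with blocks of sizes $1$, $n$, and $1$, the grading element is $h=\diag(1,0,-1)$, and $\langle\ ,\ \rangle$ is the trace form. For the component $Z=Y^+\in\g_1$ we use that $-Y=[Z,f]$ and $\la(Y,\cdot)=\langle Z,\cdot\rangle$.

\subsection{Lagrangean contact structures}\label{4.1}
Here $G=PGL(n+2,\R)$. We take $e$ and $f$ to be the elementary matrices in the upper right and the lower left corner. In the notation of the matrix below, we use $(x,y^t)\in\R^{2n}$ as coordinates on $\g_{-1}$. Then $\la((x,y^t),(\hat x,\hat y^t))=y\hat x-\hat yx$. The $\g_1$--component $Z$ satisfies $[Z,f]=(v,-u^t)$ and $\langle Z,(\hat x,\hat y^t)\rangle=u\hat x+\hat yv$. The $\g_0$--component is $\frac{a-c}2h+\diag(\frac{a+c}2,B,\frac{a+c}2)$. So \eqref{alpha} becomes
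$$
\al\begin{pmatrix}a&u&d\\x&B&v\\z&y&c\end{pmatrix}=
\begin{pmatrix}
\frac{a-c}2&d&\frac12u&\frac12v^t\\
z&\frac{c-a}2&\frac12y&-\frac12x^t\\
x&v&B-\frac{a+c}2\id&0\\
y^t&-u^t&0&-B^t+\frac{a+c}2\id
\end{pmatrix}.
$$
The adjoint action of $Q$ on $\V$ is given by
$$
\begin{pmatrix}p&0&s\\0&R&0\\0&0&q\end{pmatrix}\mapsto
\begin{pmatrix}
1&s/p&0&0\\0&q/p&0&0\\0&0&p^{-1}R&0\\0&0&0&q(R^{-1})^t
\end{pmatrix}.
$$
Multiplying the last matrix by $\sgn(q/p)\sqrt{|p/q|}$ does not change its class in $\tilde G$, and gives the representative used in \cite[3.5]{CZ}. So $(i,\al)$ is exactly the pair defined there.

\subsection{Partially integrable almost CR structures}\label{4.2}
Here $G=PSU(p+1,q+1)$ with $p+q=n$. Let $\I$ be the diagonal matrix of signature $(p,q)$ with entries $\pm1$. The elements of $\g$ and $Q$ have the form
$$
\begin{pmatrix}w&Z&\mathrm iz\\X&A&-\I Z^*\\ \mathrm ix&-X^*\I&-\bar w\end{pmatrix}
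\qquad\text{and}\qquad
\begin{pmatrix}\varphi&0&\mathrm ia\varphi\\0&\Phi&0\\0&0&\bar\varphi^{-1}\end{pmatrix},
$$
with $x,z,a\in\R$, $A\in\mathfrak u(p,q)$, and $\Phi\in U(p,q)$. We take $f$ to be the element with $x=1$, and $e$ the one with $z=-1$. Identifying $\g_{-1}$ with $\mathbb C^n$, we get
$$
\la(X,W)=-2\Im(X^*\I W),\qquad\langle Z,W\rangle=2\Re(ZW),\qquad[Z,f]=-\mathrm i\,\I Z^*.
$$
The $h$--component is $\Re(w)h$, and the $\mathfrak k$--component acts on $\mathbb C^n$ as $A-\mathrm i\Im(w)\id$. Splitting $\mathbb C^n$ into real and imaginary parts, \eqref{alpha} becomes
$$
\begin{pmatrix}
\Re(w)&-z&\Re(Z)&-\Im(Z)\\
x&-\Re(w)&-\Im(X^*\I)&-\Re(X^*\I)\\
\Re(X)&\Im(\I Z^*)&\Re(A)&-\Im(A)+\Im(w)\id\\
\Im(X)&-\Re(\I Z^*)&\Im(A)-\Im(w)\id&\Re(A)
\end{pmatrix}.
$$
The above element of $Q$ acts on $\V$ by $h\mapsto h$, $f\mapsto|\varphi|^{-2}f-ah$, and $W\mapsto\varphi^{-1}\Phi W$. Multiplying by $|\varphi|$ gives the representative used in \cite[5.2]{CZ}, so again the pairs coincide. Theorem \ref{3.4} therefore contains Theorems 3.8 and 5.2 of \cite{CZ}:

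\begin{cor*}
Let $(\G\to M,\om)$ be the regular normal parabolic geometry of a Lagrangean contact structure, or of a non--degenerate partially integrable almost CR structure of any signature, with $\dim(M)=2n+1\geq3$. Its extension by the pair from \cite[3.5]{CZ}, respectively \cite[5.2]{CZ}, is regular and normal if and only if $\om$ is torsion free.
\end{cor*}

In the CR case, torsion freeness of $\om$ is equivalent to integrability of the almost CR structure, see \cite[4.16]{C-S}.

\end{document}
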